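\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\dv}{div}

\title{Flatness of stable Alt--Phillips cones in dimensions three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that stable cones of the Alt--Phillips problem in $\R^4$ are flat for $0<\gamma\le 2/5$, with no symmetry assumption. For these exponents, minimizers have smooth free boundaries in dimension four, and singular sets of dimension at most $n-5$ in general. The same method gives flatness in $\R^3$ for $\gamma\le 8/11$, beyond the value $2/3$.
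\end{abstract}

\maketitle

\section{Introduction}

Given $\gamma\in(0,1)$, consider the Alt--Phillips energy
\[
E_\gamma[u]=\int\big(|\nabla u|^2+u^\gamma\chi_{\{u>0\}}\big)\,dx,\qquad u\ge0 .
\]
Blow-ups of minimizers at free boundary points are homogeneous of degree $\beta=2/(2-\gamma)$. The free boundary is smooth near a point where the blow-up is \emph{flat}, that is, equal to $\beta^{-\beta}(x\cdot e)_+^\beta$ for a unit vector $e$. The regularity theory thus rests on deciding for which $n$ and $\gamma$ there are other minimizing, or stable, cones.

For $\gamma=0$ the answer is known. Minimizing cones are flat for $n=3$ \cite{CJK}, for $n=4$ \cite{JS} and, by the recent preprint \cite{O}, for $n\le6$. This fails for $n=7$ \cite{DJ}. Compactness arguments transfer such statements to minimizers with $\gamma$ close to $0$ (compare \cite{DS23}), but they produce no explicit exponent.

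For $\gamma\in(0,1)$, minimizing cones in the plane are flat \cite{AP}. Karakhanyan and Sanz-Perela \cite{KS} found the stability inequality of the problem. With
\[
v=\beta u^{1/\beta},\qquad \alpha=\frac{2\gamma}{2-\gamma},
\]
it reads
\begin{equation}\label{stab}
\frac\alpha2\int_{\{v>0\}}v^\alpha\,\frac{1-|\nabla v|^2}{v^2}\,\phi^2\,dx\le\int_{\{v>0\}}v^\alpha|\nabla\phi|^2\,dx .
\end{equation}
They used it to classify \emph{axially symmetric} stable solutions for $n=3,4,5$, in ranges of exponents contained in $(0,2/3)$. They left the general case open, and asked whether the problem changes its nature at $\gamma=2/3$. Fern\'andez-Real \cite{F} removed the symmetry assumption for cones when $n=3$ and $\gamma\le2/3$. To our knowledge, flatness without symmetry was not known for any explicit $\gamma>0$ in dimension four.

Our main result is the following. Classical stable cones are defined in Section~\ref{S:prelim}.

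\begin{theorem}\label{T4}
If $0<\gamma\le2/5$, every classical stable cone in $\R^4$ is flat.
\end{theorem}

The proof also shows that the classification in $\R^3$ does not change at $\gamma=2/3$.

\begin{theorem}\label{T3}
If $0<\gamma\le8/11$, every classical stable cone in $\R^3$ is flat.
\end{theorem}

\begin{corollary}\label{Cor}
Let $u$ be a local minimizer of $E_\gamma$ in an open subset of $\R^n$. Set $d=4$ if $\gamma\le2/5$, and $d=3$ if $2/5<\gamma\le8/11$. The free boundary of $u$ is smooth if $n\le d$. If $n>d$, it is smooth outside a relatively closed set of Hausdorff dimension at most $n-d-1$. Moreover, a global minimizer in $\R^d$ with nonempty free boundary is a translate of a flat cone.
\end{corollary}

Some restriction on $\gamma$ is necessary. The radial cone is stable for $\gamma\ge2-2/\sqrt3\approx0.845$ in $\R^4$, and above a value $\approx0.955$ in $\R^3$. It is minimizing for $\gamma$ close to $1$ \cite{SY}. We do not reach the sharp thresholds, nor the whole range $\gamma<2-\sqrt2$ that \cite{KS} covers in $\R^4$ under axial symmetry.

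Following \cite{JS,F}, we test \eqref{stab} with a power $\lambda^q$ of the largest eigenvalue of $D^2v$. Put $M=n-1+\alpha$. The pointwise computation showing that $\lambda^q$ is a subsolution needs $q\ge1-2/M$ for the third order terms, and $q\le1/M$ for the terms that are singular at the free boundary. These conditions are compatible only if $n+\alpha\le4$. This is exactly the range of \cite{JS} and \cite{F}, and it contains no $\gamma>0$ when $n=4$.

We take $q>1/M$, and absorb the resulting error by adding a divergence. The idea of pairing a test function with a separate vector field appears, for $\gamma=0$, in \cite{O}, where the field is built from tables of tensor contractions. Our field is a weighted gradient of a convex function of the single scale invariant quantity
\[
\frac{v^3\lambda^3}{(1-|\nabla v|^2)^2}.
\]
The denominator satisfies an elliptic equation whose source is $|D^2v|^2$, and this supplies the missing positive term. What remains are a few polynomial inequalities that can be checked by hand.

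\subsection*{Organization of the paper}
Section~\ref{S:prelim} contains the definitions and two pointwise bounds. In Section~\ref{S:ineq} we derive the differential inequality and reduce it to an algebraic statement. That statement is proved in Section~\ref{S:four} for $n=4$ and in Section~\ref{S:three} for $n=3$. The main results follow in Section~\ref{S:class}. The appendix contains a lemma on nonnegative matrices.

\section{Definitions and preliminary results}\label{S:prelim}

\subsection{Cones and stability}
A \emph{classical cone} is a nonzero continuous function $u\ge0$ on $\R^n$, homogeneous of degree $\beta$, with the following properties. Near each free boundary point other than $0$, the set $\{u>0\}$ is one side of a smooth hypersurface. The one-homogeneous function $v=\beta u^{1/\beta}$ is smooth in $\overline{\{v>0\}}\setminus\{0\}$, and
\begin{equation}\label{eq}
\Delta v=\frac\alpha2\,\frac{1-|\nabla v|^2}{v}\quad\text{in }\{v>0\},\qquad|\nabla v|=1\quad\text{on }\partial\{v>0\}\setminus\{0\}.
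\end{equation}
We allow $\{v>0\}=\R^n\setminus\{0\}$. Smoothness of $v$ up to a regular free boundary is proved in \cite{RR}. Note that $|\nabla v|\ge v/|x|>0$ in $\{v>0\}$.

The cone is \emph{stable} if its second inner variation, for variations compactly supported in $\R^n\setminus\{0\}$, is nonnegative. By \cite[Theorem~4.1]{KS}, inequality \eqref{stab} then holds for all $\phi\in C_c^1(\R^n\setminus\{0\})$. Its potential term has weight $O(v^{\alpha-1})$, which is integrable. By approximation, \eqref{stab} therefore holds on each component $\Omega$ of $\{v>0\}$, for Lipschitz $\phi$ with compact support in $\overline\Omega\setminus\{0\}$.

\subsection{Differential identities}
Set
\[
s=|\nabla v|^2,\qquad\eta=\frac{1-s}2,\qquad\mu=\frac\eta v,\qquad\D f=v^2\Delta f+\alpha v\nabla v\cdot\nabla f .
\]
The equation is $\Delta v=\alpha\mu$, and $\mu$ is smooth in $\overline\Omega\setminus\{0\}$. Differentiating $v\Delta v=\alpha\eta$ gives
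\begin{equation}\label{id1}
\D\log v=\alpha\eta+(\alpha-1)s,\qquad\D\eta=\alpha s\eta-v^2|D^2v|^2 .
\end{equation}
At a point where $D^2v$ is diagonal with entries $\lambda_i$, it also gives
\begin{equation}\label{id2}
\partial_i\eta=-\lambda_iv_i,\qquad v\,\partial_i\mu=-(\lambda_i+\mu)v_i,\qquad\D v_{ii}=\alpha(\lambda_i+\mu)(2v_i^2-v\lambda_i).
\end{equation}
Subindices of $v$ denote derivatives, and repeated indices are not summed.

\subsection{Two pointwise bounds}
The first bound is contained in \cite[Section~4]{F}. For $n=3$, the second corresponds to the pinching estimate of \cite{F}. We include short proofs.

\begin{lemma}\label{L:mu}
Either $v$ is linear in $\Omega$ and $\Omega$ is a half-space, or $\mu>0$ in $\overline\Omega\setminus\{0\}$.
\end{lemma}

\begin{proof}
The function $\eta$ is zero-homogeneous, vanishes on the free boundary, and satisfies $(\D-\alpha s)\eta\le0$. By the maximum principle, $\eta>0$ in $\Omega$ or $\eta\equiv0$. In the second case \eqref{id1} gives $D^2v\equiv0$.

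In the first case let $h=v/|x|$. Then $(\D-\alpha s)h=\alpha\eta h-(n-1+\alpha)h^3$, and hence
\[
(\D-\alpha s)(h+h^2)\ge(2+\alpha)sh^2-Ch^3>0\quad\text{in }\{0<h\le h_0\}
\]
for small $h_0$. By comparison, $\eta\ge c_1(h+h^2)$ there for some $c_1>0$. So $\mu>0$ on the free boundary as well.
\end{proof}

From now on we fix a component $\Omega$ in which $\mu>0$.

\begin{lemma}\label{L:hess}
We have $D^2v\ge-\mu I$ in $\Omega$.
\end{lemma}

\begin{proof}
The matrix $v(D^2v+\mu I)$ is zero-homogeneous and vanishes on the free boundary. Suppose that its least eigenvalue has a negative minimum $-m$, attained at $x_0\in\Omega$. Let $h=(\eta+m)/v$ and $T=D^2v+hI\ge0$. Choose coordinates in which $T(x_0)$ is diagonal and $T_{11}(x_0)=0$.

At $x_0$ we have $v\,\partial_jh=-T_{jj}v_j$. Since $\D(vh)=\D\eta$ and $\D v=\alpha v(\eta+s)$,
\[
v\,\D h=2v\sum_jT_{jj}v_j^2-v^2|D^2v|^2+\alpha s\eta-\alpha(\eta+m)(\eta+s)<2v\sum_jT_{jj}v_j^2 .
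\]
Moreover $\lambda_1<-\mu<0$, so $\D v_{11}\le0$ by \eqref{id2}. Thus $\D T_{11}<2\sum_jT_{jj}v_j^2$.

On the other hand, Lemma~\ref{L:mat} gives $\nabla T_{11}=0$. Hence $\partial_1T_{1j}=v_{11j}=T_{jj}v_j/v$ for $j\ne1$. The same lemma then gives $\D T_{11}\ge2\sum_jT_{jj}v_j^2$, a contradiction.
\end{proof}

\section{A differential inequality for the largest eigenvalue}\label{S:ineq}

Let $\lambda$ be the largest eigenvalue of $D^2v$. Since $\Delta v=\alpha\mu$, it is positive in $\overline\Omega\setminus\{0\}$. It is also locally Lipschitz there, and locally semiconvex in $\Omega$. Given $q\in(0,1)$ and $c>0$, define
\[
a=\frac\lambda\mu,\qquad\rho=c\,\eta a^3=c\,\frac{v^3\lambda^3}{\eta^2},\qquad\varphi=\lambda^q,\qquad\Psi=\log\varphi+\frac1{20}\Big(\rho+\frac{\rho^2}2\Big).
\]
We will use the parameters
\begin{align}
n&=4,& 0&<\alpha\le\tfrac12,& q&=\tfrac9{20},& c&=\tfrac9{10};\label{par4}\\
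n&=3,& 1&\le\alpha\le\tfrac87,& q&=\tfrac{11}{30},& c&=\tfrac9{25}.\label{par3}
\end{align}
The endpoints $\alpha=1/2$ and $\alpha=8/7$ correspond to $\gamma=2/5$ and $\gamma=8/11$. The key estimate is the following.

\begin{proposition}\label{P:main}
In both cases \eqref{par4} and \eqref{par3}, almost everywhere in $\Omega$,
\begin{equation}\label{main}
\dv(v^\alpha\varphi^2\nabla\Psi)-v^\alpha|\nabla\varphi|^2+\alpha\eta\,v^{\alpha-2}\varphi^2\ \ge\ q(1+q)\,\frac{v^\alpha\varphi^2}{|x|^2}.
\end{equation}
\end{proposition}

\subsection{The computation}
By Alexandrov's theorem, $\lambda$ has a second order Taylor expansion at almost every point. Fix such a point $x$. Choose orthonormal coordinates that diagonalize $D^2v(x)$, with $\lambda_1=\lambda$ and $e_n=x/|x|$, so that $\lambda_n=0$. Put
\[
a_i=\frac{\lambda_i}\mu,\qquad S=\sum_ia_i^2,\qquad\zeta_i=v\,\partial_i\log\lambda,\qquad Z=\frac{\rho(1+\rho)}{20}.
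\]
By the equation and Lemma~\ref{L:hess},
\begin{equation}\label{range}
a_1+\dots+a_{n-1}=\alpha,\qquad-1\le a_i\le a_1=a\le n-2+\alpha,\qquad0<\eta<\tfrac12 .
\end{equation}
If $a_j<a$, let
\[
K_j=\kappa_j\zeta_j^2,\qquad\kappa_j=\frac{2a}{a-a_j}.
\]
If $\lambda$ is a simple eigenvalue, let
\begin{equation}\label{K1}
K_1=\frac{2\big(a\zeta_1+\alpha(1+a)v_1\big)^2}{a\big((n-1)a-\alpha\big)}+\frac{2\alpha(1+a)}a\,v_1^2 .
\end{equation}
If it is multiple, let $K_i=0$ for all $i$ with $a_i=a$. Finally, set $p_i=3+2a_i$ and
\begin{align*}
Q_i&=qK_i-q(1-q)\zeta_i^2+\frac{\rho^2}{20}(3\zeta_i+p_iv_i)^2\\
&\qquad+Z\Big[3K_i+6(1+q)\zeta_i^2+2(3+q)p_i\zeta_iv_i+6(1+a_i)^2v_i^2\Big],\\
R&=Z\big[\alpha s+\eta(2S-3\alpha a)\big]+\alpha\eta(1-q-qa).
\end{align*}

\begin{lemma}\label{L:comp}
At $x$, the left-hand side of \eqref{main} is at least $v^{\alpha-2}\varphi^2\big(R+\sum_{i=1}^nQ_i\big)$. Moreover $Q_n=q(1+q)v^2/|x|^2$. If $\lambda$ is multiple, then $Q_i\ge0$ whenever $a_i=a$.
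\end{lemma}

\begin{proof}
Lemma~\ref{L:mat}, applied to $\lambda I-D^2v$, gives $\nabla\lambda=\nabla v_{11}$ and
\begin{equation}\label{kato}
\Delta\lambda\ge\Delta v_{11}+2\sum_{\lambda_j<\lambda}\frac{v_{11j}^2+v_{1jj}^2}{\lambda-\lambda_j}.
\end{equation}
After multiplying by $v^2/\lambda$, the terms $v_{11j}^2$ produce the $K_j$.

Suppose that $\lambda$ is simple. By homogeneity $v_{1nn}=0$, so \eqref{id2} gives
\[
v\sum_{j=2}^{n-1}v_{1jj}=-\mu\big(a\zeta_1+\alpha(1+a)v_1\big).
\]
Also $\sum_{j=2}^{n-1}(a-a_j)=(n-1)a-\alpha$. By the Cauchy--Schwarz inequality, the terms $v_{1jj}^2$ produce the first term of $K_1$. Its second term comes from $\D v_{11}$.

Suppose instead that $\lambda_i=\lambda_j=\lambda$ with $i\ne j$. Then Lemma~\ref{L:mat} gives $\partial_i\lambda=v_{ijj}=\partial_jv_{ij}=0$. So $\zeta_i=0$ and $Q_i\ge0$.

In both cases, \eqref{id2} and \eqref{kato} yield
\[
\D\log\lambda\ge\sum_i(K_i-\zeta_i^2)-\alpha\eta(1+a).
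\]
By \eqref{id1} and \eqref{id2}, $\D\log\eta=\alpha s-\eta S-\sum_ia_i^2v_i^2$. Therefore
\begin{gather*}
\xi_i:=v\,\partial_i\log\rho=3\zeta_i+p_iv_i,\\
\D\log\rho\ge\sum_i\big(3K_i-3\zeta_i^2+(2a_i^2-3)v_i^2\big)+\alpha s+\eta(2S-3\alpha a).
\end{gather*}
The left-hand side of \eqref{main}, divided by $v^{\alpha-2}\varphi^2$, equals
\[
q\,\D\log\lambda+q^2|\zeta|^2+\alpha\eta+Z\big(\D\log\rho+|\xi|^2+2q\,\zeta\cdot\xi\big)+\frac{\rho^2}{20}|\xi|^2 .
\]
Substitution gives the first assertion. For $i=n$ we have $a_n=0$, $\kappa_n=2$ and $\zeta_n=-v_n=-v/|x|$. Then $\xi_n$ and the bracket in $Q_n$ vanish.
\end{proof}

\subsection{Reduction to algebraic inequalities}
Since $\sum_{i<n}v_i^2\le s$, Proposition~\ref{P:main} follows once we prove
\begin{equation}\label{goal}
R\ge0\qquad\text{and}\qquad Q_i\ge-\frac Rs\,v_i^2\quad(1\le i\le n-1).
\end{equation}
By Lemma~\ref{L:comp}, we need to treat $i=1$ only when $\lambda$ is simple, and $i=j\ge2$ only when $a_j<a$. We use two elementary observations.

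\begin{lemma}\label{L:Q}
Let $\kappa_j\ge\kappa>1-q$ and $\delta=20q(\kappa-1+q)$. Set
\[
A=\delta+3(\kappa+2+2q)\rho(1+\rho)+9\rho^2,\qquad J=(3+q)^2(1+\rho)+3(4-\kappa)\rho-\frac\delta{1+\rho}.
\]
If $\Gamma>0$ and $A\ge(\Gamma^{-1}+\frac23\rho)J$, then $Q_j\ge-\Gamma\rho Zv_j^2$.
\end{lemma}

\begin{proof}
Let $b=1+a_j$, so that $p_j=1+2b$. Replace $\kappa_j$ by $\kappa$ in $Q_j$. The coefficient of $\zeta_j^2$ is then $A/20$, and minimizing in $\zeta_j$ gives
\[
Q_j\ge Z\Big(6b^2-\frac{\rho J}A(1+2b)^2\Big)v_j^2 .
\]
Now use $(1+2b)^2\le\big(\frac1{\Gamma\rho}+\frac23\big)(\Gamma\rho+6b^2)$.
\end{proof}

For the second observation, put
\[
w=ca^3,\qquad F=w+20(1-q-qa),\qquad Y=2S-3\alpha a-2\alpha-\Gamma w .
\]
Since $w\eta=\rho$ and $ws=w-2\rho$, we have
\begin{equation}\label{RG}
\frac{20}\eta\,(R-\Gamma\rho Zs)=\alpha(F+w\rho)+\rho(1+\rho)(Y+2\Gamma\rho).
\end{equation}
In the next two sections, all decimals are exact numbers.

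\section{The pointwise inequality in dimension four}\label{S:four}

We prove \eqref{goal} for the parameters \eqref{par4}. Here
\[
0<a\le\tfrac52,\qquad w=0.9a^3,\qquad F=w-9a+11 .
\]
By \eqref{range}, $2S\ge2a^2+(a-\alpha)^2\ge3a^2-2\alpha a$. Let $R_0\le R$ be the expression obtained from $R$ by replacing $2S$ with $3a^2-2\alpha a$. It is affine in $\alpha$ for fixed $a$ and $\eta$.

\subsection{The directions $j=2,3$}
Write $u=-a_j\le1$ and $r=u/a$. The remaining eigenvalue is $\alpha-a+u\le a$. Hence $r\le2$ and $\kappa_j=2/(1+r)\ge2/3$. Define
\[
\Gamma_j=\frac1{\kappa_j-3/5}=\frac{5(1+r)}{7-3r}.
\]

\begin{lemma}\label{L:Q4}
We have $Q_j\ge-\Gamma_j\rho Zv_j^2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:Q} with $\kappa=\kappa_j=\frac35+t$, where $t>0$. Expanding,
\[
3(1+\rho)\big[A-(t+\tfrac23\rho)J\big]=A_2t^2-A_1t+A_0,
\]
with
\begin{align*}
A_2&=27+9\rho+9\rho^2,\\
A_1&=7.3575+48.015\rho+42.3075\rho^2-15\rho^3,\\
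A_0&=1.35+9.945\rho+21.99\rho^2+14.295\rho^3 .
\end{align*}
Since $\rho^3\ge\rho^2-\rho/4$, we have $A_1\le2(4+26\rho+14\rho^2)$. Moreover
\[
A_0A_2-(4+26\rho+14\rho^2)^2\ge(20-93\rho^2+130\rho^4)+\rho\,(72-55\rho^2+128\rho^4).
\]
Both brackets have negative discriminant as quadratics in $\rho^2$. Hence $A_2t^2-A_1t+A_0\ge0$.
\end{proof}

\begin{lemma}\label{L:R4}
\textup{(a)} For all $0\le\alpha\le\frac12$, $0<a\le\frac52$ and $0<\eta<\frac12$, we have $R_0\ge\frac65\rho Zs$.

\textup{(b)} If $\Gamma_j\ge\frac65$, then $R\ge\Gamma_j\rho Zs$.
\end{lemma}

\begin{proof}
Let $\sigma=4$ if $a\le3/2$, and $\sigma=2.01+\frac23w$ if $a>3/2$.

\smallskip\noindent\emph{Step 1: it suffices to show that $Y\ge-\alpha\sigma$.}
In both parts $2\Gamma\ge4.8\alpha$. If $Y\ge-\alpha\sigma$, the right-hand side of \eqref{RG} is therefore at least $\alpha P$, where
\[
P=F+(w-\sigma)\rho+(4.8-\sigma)\rho^2+4.8\rho^3 .
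\]
We check that $P\ge0$.

Let $a\le3/2$, and put $m=4-w\in(0,4]$. Then $m\rho-4.8\rho^3\le\frac23m\sqrt{m/14.4}\le0.36m$. So
\[
P\ge F-0.36m=1.224a^3-9a+9.56 .
\]
This decreases on $[0,3/2]$ and equals $0.191$ at $a=3/2$.

Let $a>3/2$, and put $m=2-w/3\ge-2.69$. Then
\[
P=F-m\rho(1-2\rho)+\big(4.8\rho^3-1.21\rho^2-0.01\rho\big).
\]
The last bracket is at least $-0.0135$, because $1.26\rho^2-4.8\rho^3\le0.013$ and $0.01\rho-0.05\rho^2\le0.0005$. Also $F\ge11-6\sqrt{10/3}>0.04$. There are three cases.
\begin{itemize}
\item If $m\ge0$, then $F-m\rho(1-2\rho)\ge F-m/8=0.9375a^3-9a+10.75\ge10.75-6\sqrt{3.2}>0.016$.
\item If $m<0$ and $\rho\le1/2$, then $P\ge F-0.0135>0$.
\item If $m<0$ and $\rho>1/2$, then $P\ge\rho\,(2.68-6.59\rho+4.8\rho^2)>0$.
\end{itemize}

\smallskip\noindent\emph{Step 2: proof of \textup{(a)}.}
Here $Y=3a^2-5\alpha a-2\alpha-1.08a^3$. The quantity $Y+\alpha\sigma$ is affine in $\alpha$ and positive at $\alpha=0$, so we may take $\alpha=1/2$.

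If $a\le3/2$, then $(\frac32-a)(a-\frac12)^2\ge0$ gives $a^3\le2.5a^2-1.75a+0.375$. Hence
\[
Y+\alpha\sigma=3a^2-2.5a+1-1.08a^3\ge0.3a^2-0.61a+0.595>0 .
\]
If $a>3/2$, then $Y+\alpha\sigma\ge a\,(3a-2.5-0.78a^2)$. The bracket is concave, and positive at $a=3/2$ and $a=5/2$.

\smallskip\noindent\emph{Step 3: proof of \textup{(b)}.}
Now $0<u\le1$ and $S=a^2+u^2+(a-\alpha-u)^2$.

Suppose first that $r\le1$. The identity
\[
(1+\tfrac32r^2)(7-3r)-5(1+r)=\tfrac12(1-r)(3r-2)^2
\]
gives $\Gamma_jw\le0.9a^3+1.35au^2$. If $a\le3/2$, we use $u\le a$ and $2\alpha\ge4\alpha^2$ to get
\[
Y+4\alpha\ge0.65a^2-0.025u^2-3\alpha a+2\alpha\ge0.625a^2-3\alpha a+4\alpha^2\ge0 .
\]
If $a>3/2$, then
\[
Y+\alpha\sigma\ge2a^2+2u^2+2(a-\alpha-u)^2-3\alpha a+0.6\alpha a^3+0.01\alpha-0.9a^3-1.35au^2 .
\]
The $u$-derivative of the right-hand side is $(4-2.7a)u-4(a-\alpha-u)\le0$, so we may take $u=1$. The $\alpha$-derivative is then at most $0.6a^3-7a+6.01$, which is negative on $[3/2,5/2]$. So we may take $\alpha=1/2$. The resulting value is
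\[
\tfrac1{20}(2-a)(13-6a)(5-2a)+0.005\ge-\tfrac1{480}+0.005>0 .
\]
Indeed, the product is negative only for $2<a<13/6$, where $(a-2)(13-6a)\le1/24$ and $5-2a\le1$.

Suppose now that $1<r\le2$. Then $a\le1/r<1$, and
\[
\Gamma_jw\le\frac{9a^2}{7-3r}\le\frac94(3r-2)a^2 .
\]
Also $S\ge a^2\big(1+r^2+(r-1)^2\big)$ and $2\alpha-3\alpha a\ge4\alpha^2-3\alpha a\ge-\frac9{16}a^2$. Therefore
\[
Y+4\alpha\ge a^2\,(4r^2-10.75r+7.9375)>0 .\qedhere
\]
\end{proof}

Lemmas~\ref{L:Q4} and \ref{L:R4} prove $R\ge0$, and \eqref{goal} for $i=2,3$.

\subsection{The direction $i=1$}

\begin{lemma}\label{L:one4}
If $\lambda$ is simple, then $Q_1\ge-Rv_1^2/s$.
\end{lemma}

\begin{proof}
Since $Q_1$ is a quadratic form in $(\zeta_1,v_1)$, it suffices to evaluate it at $(-y,1)$ with $y\in\R$. In \eqref{K1} we use $X^2/B\ge2\tau X-\tau^2B$, with $X=ay-\alpha(1+a)$, $B=3a-\alpha$ and $\tau=y/4$. This gives
\[
K_1\ge\tfrac58y^2+2\alpha k,\qquad k:=1-\frac y2+\frac{(4-y)^2}{16a}.
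\]
Dropping the square multiplied by $\rho^2/20$, we obtain $Q_1+R/s\ge T$, where
\[
T=0.03375y^2+0.9\alpha k+Z\big[10.575y^2-6.9(2a+3)y+6(1+a)^2+6\alpha k\big]+\frac{R_0}s .
\]
This is affine in $\alpha$. So it is enough to prove $T\ge0$ for $\alpha=0$ and $\alpha=1/2$, for all $a\in(0,5/2]$, $\eta\in(0,1/2)$ and $y\in\R$.

\smallskip\noindent\emph{The case $\alpha=0$.}
Put $\theta=a\eta$, so that $\rho=0.9a^2\theta$. Since $\eta s\le1/8$, we have $R_0/s=3a^2\eta Z/s\ge24\theta^2Z$. Taking the discriminant in $y$, we see that $T\ge0$ provided
\[
Z\Big[\frac{3.45^2}{10.575}(2a+3)^2-6(1+a)^2-24\theta^2\Big]\le\frac{6\cdot0.03375}{10.575}(1+a)^2 .
\]
The first two terms in the bracket add up to at most $4.17+1.56a-1.48a^2\le D:=5.5-a^2$. Thus it suffices that
\[
Z(D-24\theta^2)\le0.019(1+a)^2 .
\]
We may assume $D>0$. Then $aD\le5$, $\sqrt D\le2.35$ and $a^2D\le7.6$. Maximizing each term in $\theta$,
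\begin{align*}
20Z(D-24\theta^2)&=(0.9a^2\theta+0.81a^4\theta^2)(D-24\theta^2)\\
&\le0.071a^2D^{3/2}+0.0085a^4D^2\le1.2a\le0.3(1+a)^2,
\end{align*}
which is enough.

\smallskip\noindent\emph{The case $\alpha=1/2$.}
Put $\ell=1+a-1.15y$. By Lemma~\ref{L:R4}(a), $T\ge G-Z(V-1.2\rho)$, where
\[
G=0.03375y^2+0.45k,\qquad V=6.9y-2.64y^2-6\ell^2-3k .
\]
Since $a\le5/2$, we have $G\ge0.045(y-3.5)^2+0.07875>1/14$. Next, $\frac{(4-y)^2}{16a}\ge\frac{4-y}5-\frac{4a}{25}$ gives $k\ge1.96-0.884y-0.16\ell$. Completing squares in $y$ and $\ell$,
\begin{align*}
V&\le-5.88+9.552y-2.64y^2+0.48\ell-6\ell^2<2.8,\\
7G-V+1.4&\ge13.454-12.3366y+2.87625y^2-0.984\ell+6\ell^2>0 .
\end{align*}
Finally, $\rho^3\ge2\rho^2-\rho$ and $\rho^3\ge3\rho^2-2.25\rho$ give, respectively,
\[
Z(1.9-1.2\rho)\le\frac{3.1\rho-1.7\rho^2}{20}\le\frac1{14},\qquad Z(2.8-1.2\rho)\le\frac{5.5\rho-2\rho^2}{20}\le\frac15 .
\]
If $V\le1.9$, then $Z(V-1.2\rho)\le1/14<G$. If $1.9\le V\le2.8$, linear interpolation in $V$ gives $Z(V-1.2\rho)\le(V-1.4)/7<G$. In both cases $T\ge0$.
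\end{proof}

This proves Proposition~\ref{P:main} for $n=4$.

\section{The pointwise inequality in dimension three}\label{S:three}

We now prove \eqref{goal} for the parameters \eqref{par3}. Here $a_2=\alpha-a$ and $a\le1+\alpha\le15/7$. We take $\Gamma=5/3$.

\subsection{The term $R$}
We claim that $R\ge\frac53\rho Zs$. We have
\[
Y+4.15\alpha=4a^2-0.6a^3-7\alpha a+2\alpha^2+2.15\alpha .
\]
If $a\le1$, this is at least $3.4a^2-7\alpha a+3.88\alpha^2>0$. If $a\ge1$, it decreases in $\alpha$, so it is at least $4a^2-0.6a^3-8a+5.06$. On $[1,15/7]$ this cubic is least at $a=(8-\sqrt{6.4})/3.6$, where it exceeds $0.03$. Thus $Y\ge-4.15\alpha$.

Put $m=4.15-w\in[0.6,4.15]$. Since $2\Gamma\ge2.9\alpha$, the right-hand side of \eqref{RG} is at least $\alpha$ times
\[
\big(F-\tfrac23m\big)+\big(2.9\rho^3-1.25\rho^2-m\rho+\tfrac23m\big).
\]
The first bracket is $0.6a^3-\frac{22}3a+9.9\ge9.9-\frac{44}9\sqrt{110/27}>0$. The second is affine in $m$, so we check the endpoints. We use $\rho^3\ge2\tau\rho^2-\tau^2\rho$, with $\tau=0.5$ for $m=0.6$ and $\tau=0.85$ for $m=4.15$. This gives the lower bounds
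\[
1.65\rho^2-1.325\rho+0.4>0\qquad\text{and}\qquad3.68\rho^2-6.25\rho+2.76>0 .
\]
The claim follows.

\subsection{The direction $j=2$}
We have $\kappa_2=\frac{2a}{2a-\alpha}\ge\frac{2(1+\alpha)}{2+\alpha}\ge\frac43$. Apply Lemma~\ref{L:Q} with $\kappa=4/3$. Using $\frac1{1+\rho}\ge\frac89-\frac49\rho$, we get
\[
A\ge5.13+12.2\rho+21.2\rho^2,\qquad J\le6.78+21.62\rho .
\]
Hence $A-(\frac35+\frac23\rho)J\ge1.062-5.292\rho+6.78\rho^2>0$. So $Q_2\ge-\frac53\rho Zv_2^2\ge-Rv_2^2/s$.

\subsection{The direction $i=1$}
Again take $(\zeta_1,v_1)=(-y,1)$. With $M=2+\alpha\in[3,22/7]$, formula \eqref{K1} becomes
\[
K_1=\frac2My^2+\frac{2\alpha(1+a)}{M(2a-\alpha)}(M-y)^2\ge\frac7{11}y^2+\frac23(M-y)^2 .
\]
As $7/11>1-q$, it follows that $qK_1-q(1-q)y^2\ge\frac{11}{45}(M-y)^2$.

Let $U$ be the bracket multiplying $Z$ in $Q_1$. It is nonnegative for $y\le0$. For $y\ge0$, inserting the bound for $K_1$ and minimizing in $a$ gives
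\[
U\ge2.55y^2-6.74y+2(M-y)^2 .
\]
So $U\ge0$ for $y\ge2.65$ too. For $0\le y\le2.65$ we have $U\ge4.55y^2-18.74y+18\ge-1.3$, and $\frac{11}{45}(M-y)^2\ge0.029$. The quantity $Z(1.3-\frac53\rho)$ is positive only for $\rho<0.78$, and there it is at most $\frac{1.78}{20}\cdot\frac{3\cdot1.69}{20}<0.023$.

In all cases $Q_1+\frac53\rho Z\ge0$. This completes the proof of Proposition~\ref{P:main}.

\section{Classification of stable cones}\label{S:class}

\begin{proof}[Proof of Theorems~\ref{T4} and \ref{T3}]
For $n=3$ and $\gamma\le2/3$ the statement is \cite[Theorem~1.1]{F}. So we may assume \eqref{par4} or \eqref{par3}. Suppose that $\{v>0\}$ has a component $\Omega$ in which $\mu>0$.

The function $\Psi$ is a smooth function of $(x,\lambda)$ that increases in $\lambda$. It is therefore locally semiconvex in $\Omega$, and the singular part of the measure $\Delta\Psi$ is nonnegative. Hence \eqref{main} holds in the sense of measures. By Lemma~\ref{L:mu}, both $\varphi$ and $\Psi$ are locally Lipschitz in $\overline\Omega\setminus\{0\}$.

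Let $\chi=\chi(|x|)$ be smooth and compactly supported in $\R^n\setminus\{0\}$. Test \eqref{main} with $\chi^2$ times a cut-off that vanishes on $\{v\le\varepsilon\}$ and equals $1$ on $\{v\ge2\varepsilon\}$. The term containing the gradient of the cut-off is $O(\varepsilon^\alpha)$. Since $\rho$ is zero-homogeneous, $\varphi^2\nabla\Psi\cdot\nabla\chi=\varphi\nabla\varphi\cdot\nabla\chi$. Letting $\varepsilon\to0$, we obtain
\[
q(1+q)\int_\Omega v^\alpha\varphi^2\frac{\chi^2}{|x|^2}\le\int_\Omega v^\alpha\varphi^2|\nabla\chi|^2+\int_\Omega v^\alpha\Big(\frac{\alpha\eta}{v^2}(\varphi\chi)^2-|\nabla(\varphi\chi)|^2\Big).
\]
The last integral is nonpositive by \eqref{stab}. The weight $v^\alpha\varphi^2$ is positive and homogeneous of degree $\alpha-2q$. Passing to polar coordinates,
\[
q(1+q)\int_0^\infty r^{n-3+\alpha-2q}\chi^2\,dr\le\int_0^\infty r^{n-1+\alpha-2q}(\chi')^2\,dr
\]
for every such $\chi$. The sharpness of the constant in Hardy's inequality forces
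\[
q(1+q)\le\frac{(n-2+\alpha-2q)^2}4 .
\]
For \eqref{par4}, the left-hand side is $261/400$ and the right-hand side is at most $256/400$. For \eqref{par3}, the left-hand side is $451/900>1/2$ and the right-hand side is at most $(74/105)^2<1/2$. Both are contradictions.

By Lemma~\ref{L:mu}, every component of $\{v>0\}$ is a half-space on which $v$ is linear with unit slope. Two opposite half-spaces are excluded by the definition of a classical cone. So the cone is flat.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
We use the following standard facts; see \cite{AP,W,DS21,RR}, and the account in \cite{FY}.
\begin{enumerate}
\item Blow-ups of a minimizer at a free boundary point are nonzero homogeneous global minimizers. So are blow-downs of a global minimizer with nonempty free boundary.
\item If a blow-up is flat, then nearby the free boundary is smooth, the positivity set lies on one side of it, and $v$ is smooth up to it.
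\item A blow-up of a minimizing cone at a nonzero free boundary point is the trivial extension of a minimizing cone in one dimension less.
\item Minimizing cones in $\R^2$ are flat.
\end{enumerate}
By (2) and (3), if minimizing cones in $\R^{k-1}$ are flat, then minimizing cones in $\R^k$ are classical. They are also stable. Theorems~\ref{T3} and \ref{T4} therefore show, in turn, that minimizing cones in $\R^k$ are flat for $k\le d$. The assertions on the free boundary follow from (2) and Federer's dimension reduction.

For a global minimizer in $\R^d$, the blow-up and the blow-down at a free boundary point are both flat. The monotone Weiss energy centered at that point is then constant. Hence the minimizer is homogeneous about that point, and so it is flat.
\end{proof}

\appendix
\section{A lemma on nonnegative matrices}

The following is a version of \cite[Lemma~5]{BCD}.

\begin{lemma}\label{L:mat}
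Let $T(x)\ge0$ be symmetric matrices, defined near $x_0$, with a second order Taylor expansion at $x_0$. Suppose that $T(x_0)$ is diagonal with entries $t_j$, and that $t_1=0$. Then, at $x_0$, we have $\nabla T_{ij}=0$ whenever $t_i=t_j=0$, and
\[
\Delta T_{11}\ge2\sum_{t_j>0}\frac{|\nabla T_{1j}|^2}{t_j}.
\]
\end{lemma}

\begin{proof}
For $z\in\ker T(x_0)$, the function $z\cdot Tz$ has a minimum at $x_0$. Polarization gives the first assertion. For the second, let $z(x)=e_1-\sum_{t_j>0}t_j^{-1}T_{1j}(x)\,e_j$. Then
\[
0\le z\cdot Tz=T_{11}-\sum_{t_j>0}\frac{T_{1j}^2}{t_j}+o(|x-x_0|^2),
\]
with equality at $x_0$. Take the trace of the second order term.
\end{proof}

\end{document}
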